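\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\sug}{\textsc{StrongUniqueGames}}
\newcommand{\ug}{\textsc{UniqueGames}}
\newcommand{\oct}{\textsc{OddCycleTransversal}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

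\title{Tight Bounds for Unique Games with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \sug, one deletes as few vertices as possible from a unique game so that the remaining constraints can all be satisfied. Suppose that deleting a $\delta$ fraction of the $n$ vertices leaves a satisfiable instance on a regular graph with at most $r$ normalized eigenvalues above $1-\lambda$. For $r\le\lambda^{-10}$ and $\delta\le\lambda^{100}$, Ghoshal and Louis showed how to delete an $O(\delta^{1/12})$ fraction in time $n^{\poly(k/\delta)}$, where $k$ is the alphabet size.

We give a deterministic algorithm that deletes an $O(\delta/\lambda)$ fraction in time $k^{O(r)}\poly(n)$, for all $r$, $\lambda$ and $\delta$. Under the Unique Games Conjecture this is optimal up to a constant factor for every $\delta$ and $\lambda$, already for \oct\ with $r=1$.

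When the satisfiable part is an expander, we also find the constant. As $\delta/\lambda\to0$, the approximation threshold is exactly $2+\frac{1-\lambda}{4\lambda}$ for $\lambda\le\frac12$ and $2+(1-\lambda)^2$ for $\lambda\ge\frac12$. This formula is false for $r=2$. Both algorithms round a basic relaxation at a point, found by online gradient steps, from which the unknown optimum looks like a random sample.
\end{abstract}

\section{Introduction}

A \ug\ instance $\cG(V,E,[k],\{\pi_{uv}\})$ consists of a graph $G=(V,E)$ on $n$ vertices, an alphabet $[k]$ with $k\ge2$, and a bijection $\pi_{uv}=\pi_{vu}^{-1}$ of $[k]$ for each edge. A \emph{partial labeling} is a map $\sigma:V\to[k]\cup\{*\}$, and the vertices labeled $*$ are \emph{deleted}. We call $\sigma$ \emph{consistent} if $\sigma(v)=\pi_{uv}(\sigma(u))$ for every edge $uv$ with neither endpoint deleted.

\begin{problem}[\sug]
Given $\cG$, find a consistent partial labeling that deletes as few vertices as possible.
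\end{problem}

With $k=2$ and the constraint $\sigma(u)\ne\sigma(v)$ on every edge, this is \oct. Under the Unique Games Conjecture (UGC) \cite{Kho02}, even this case has no constant factor approximation \cite{BK09}.

Ghoshal and Louis \cite{GL22} proposed to study instances in which the surviving vertices induce a graph of low \emph{threshold rank}, that is, a graph whose normalized adjacency matrix has few eigenvalues close to $1$. Nothing is assumed about the edges at the deleted vertices, the \emph{outliers}. Their main theorem assumes a consistent partial labeling that deletes at most $\delta n$ vertices and leaves a regular graph with at most $\lambda^{-10}$ eigenvalues in $[1-\lambda,1]$, where $\delta\le\lambda^{100}$. It finds one that deletes $O(\delta^{1/12})n$ vertices, in randomized time $n^{\poly(k/\delta)}$. We know of no later improvement.

{\bf Edge deletion vs.\ vertex deletion}. If the whole constraint graph has at most $r$ eigenvalues above $1-\lambda$, the number of violated \emph{edges} can be approximated within $O(1/\lambda)$ in time exponential in $r$ \cite{BRS11,GS11,GS12b}. For vertex deletion, the ratio between $\delta^{1/12}$ and $\delta$ is unbounded even on excellent expanders. We ask for the true approximation ratio of the vertex problem as a function of $\lambda$.

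\subsection{Our Results}

We use a hypothesis that allows the edges to be reweighted, and so does not require regularity. Throughout, $\lambda\in(0,1)$ and $r\ge1$ is an integer.

\begin{definition}[$(r,\lambda)$-good]\label{def:good}
A set $W\subseteq V$ is \emph{$(r,\lambda)$-good} if there is a symmetric nonnegative matrix $P\in\R^{W\times W}$ with unit row sums such that
\begin{enumerate}
\item $P_{uv}=0$ unless $u=v$ or $uv\in E$, and
\item $P$ has at most $r$ eigenvalues larger than $1-\lambda$.
\end{enumerate}
Let $\Pi$ project onto the corresponding eigenvectors. We say that $W$ is also \emph{$K$-flat} if $P$ can be chosen with $\Pi_{uu}\le K/|W|$ for all $u\in W$.
\end{definition}

If $G[W]$ is regular, one can take $P$ to be its normalized adjacency matrix, so the sets considered in \cite{GL22} are good with $r\le\lambda^{-10}$. Our algorithms are given neither $W$ nor $P$. We always assume $\delta\ge1/n$, since a fully satisfiable instance is solved by propagating labels. For partial labelings $\sigma,\tau$, let $\dis(\sigma,\tau)$ count the vertices at which $\sigma(u)=\tau(u)\in[k]$ fails. This is at least the number of vertices that $\tau$ deletes.

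\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes $\cG$, $\delta$ and $r$, runs in time $(k+1)^{2r}\poly(n,k)$, and outputs a list of consistent partial labelings with the following property. Suppose that $G$ has an $(r,\lambda)$-good set of size at least $(1-\delta)n$. Then for every consistent $\sigma$ that deletes at most $\delta n$ vertices, the list contains a $\tau$ with
\[
\dis(\sigma,\tau)\le\frac{36\,\delta}{\lambda}\,n .
\]
In particular, $\tau$ deletes at most $36\delta n/\lambda$ vertices.
\end{theorem}

In the setting of \cite{GL22}, the deleted fraction drops from $O(\delta^{1/12})$ to $36\delta/\lambda\le36\delta^{0.99}$, and the exponent of $n$ becomes an absolute constant. No relation between $r$, $\lambda$ and $\delta$ is needed, and the good set need not be the satisfiable one. The applications in \cite{GL22} improve in the same way. The short proofs are in Appendix~\ref{sec:cor}.

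\begin{corollary}\label{cor:oct}
If $G$ has an $(r,\lambda)$-good set of size at least $(1-\delta)n$ and an odd cycle transversal of size at most $\delta n$, then a transversal of size at most $36\delta n/\lambda$ can be found in time $2^{O(r)}\poly(n)$. If $V$ itself is $(r,\lambda)$-good, this gives a $36/\lambda$-approximation.
\end{corollary}

\begin{corollary}\label{cor:sep}
Suppose $A\uplus B$ is an $(r,\lambda)$-good set of size at least $(1-\delta)n$, with no edge between $A$ and $B$. Given $\delta,\lambda,r$ and $|A|$, one can find in time $2^{O(r)}\poly(n)$ disjoint sets $A',B'$ with no edge between them, such that $|V\setminus(A'\cup B')|$ and $\bigl||A'|-|A|\bigr|$ are at most $36\delta n/\lambda$.
\end{corollary}

Our second result gives the exact ratio on expanders. Define
\[
\rho(\lambda)=2+\beta(\lambda),\qquad
\beta(\lambda)=\begin{cases}\dfrac{1-\lambda}{4\lambda}&\text{if }\lambda\le1/2,\\[6pt](1-\lambda)^2&\text{if }\lambda\ge1/2.\end{cases}
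\]
Note that $\rho(\lambda)\ge1/(4\lambda)$, and that $\rho(\lambda)$ tends to the vertex cover threshold $2$ as $\lambda\to1$.

\begin{theorem}\label{thm:sharp}
Let $\epsilon\in(0,1)$ and $\delta\le10^{-5}\epsilon^2\lambda/K$. Suppose that a consistent partial labeling of $\cG$ deletes at most $\delta n$ vertices, and that its surviving vertices form an $(r,\lambda)$-good, $K$-flat set. Given these parameters, a deterministic algorithm running in time $(k+1)^{2r}\poly(n,k)$ finds a consistent partial labeling that deletes at most $(1+\epsilon)\rho(\lambda)\,\delta n$ vertices.
\end{theorem}

A regular graph with spectral gap at least $\lambda$ has $r=K=1$, and then the algorithm runs in polynomial time for every alphabet. A vertex-transitive graph has $K\le r$.

\subsubsection*{Hardness of \oct}

Both algorithms are matched by one lower bound. We state it under the UGC, which we use only through \cite{BK09}. A proof of the conjecture was announced in September 2026 \cite{Ope26}; given that proof, the next two theorems are unconditional.

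\begin{theorem}\label{thm:hard}
Assume the UGC and fix $\lambda,\delta,\epsilon\in(0,1)$. Given a simple graph $G$ on $n$ vertices, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item {\bf YES}: There is a set $S$ of size at least $(1-\delta)n$ such that $G[S]$ is bipartite, is regular, and has only one normalized eigenvalue larger than $1-\lambda$.
\item {\bf NO}: Every odd cycle transversal has size at least $(\min\{1,\rho(\lambda)\delta\}-\epsilon)n$.
\end{itemize}
\end{theorem}

So for all constants $\delta,\lambda,r$, the best deleted fraction achievable in polynomial time is $\Theta(\min\{1,\delta/\lambda\})$. On expanders it is $(\rho(\lambda)\pm o(1))\delta$ as $\delta\to0$. The running time in Theorem~\ref{thm:main} also cannot be polynomial in $r$, since every set is $(n,1/2)$-good and we would get a constant factor approximation on all graphs.

One might expect $\rho(\lambda)$ to be the threshold for all $r$ and $\delta$. It is not. For $\lambda\le1/5$ put
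\[
\rho_2(\lambda)=2+\frac{1-2\lambda}{2\lambda(1-\lambda)} .
\]
This is larger than $\rho(\lambda)$, by a factor tending to $2$ as $\lambda\to0$.

\begin{theorem}\label{thm:hard2}
For $\lambda\le1/5$, Theorem~\ref{thm:hard} holds with $\rho_2$ in place of $\rho$ if $G[S]$ may have two eigenvalues larger than $1-\lambda$. If $\delta>1/\rho_2(\lambda)$, it holds with one such eigenvalue.
\end{theorem}

\begin{remark}[What remains open]
By Theorem~\ref{thm:hard2}, neither the flatness of the good set nor the smallness of $\delta/\lambda$ can be dropped from Theorem~\ref{thm:sharp}. Without them we determine the ratio only up to a constant: for small $\lambda$ it lies between $1/(2\lambda)$ and $36/\lambda$. We have not optimized the number $36$.
\end{remark}

\subsection{Related Work}

\paragraph{Strong Unique Games.}
On general instances, Ghoshal and Louis \cite{GL21} gave algorithms that delete $\tilde O(k^2)\delta\sqrt{\log n}$ and $\tilde O(k^2)\sqrt{\delta\log d}$ fractions of the vertices, where $d$ is the maximum degree, together with hardness results. The best ratio known for \oct\ is $O(\sqrt{\log n})$ \cite{ACMM05}. The linear program in Section~\ref{sec:sharp} is a standard local relaxation. Related half-integral programs are used in parameterized algorithms \cite{Gui11,IWY16}.

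\paragraph{CSPs on low threshold rank graphs.}
Edge deletion for \ug\ was treated on expanders in \cite{AKKSTV08,MM10}, by subspace enumeration in \cite{Kol11,ABS15}, and by SDP hierarchies in \cite{BRS11,GS11}. See \cite{AHRS25} for recent faster algorithms. Closest to Theorem~\ref{thm:main} is the work of Guruswami and Sinop, who obtain ratio $O(1/\lambda)$ for edge deletion in time $k^{O(r)}\poly(n)$ when the whole graph has low threshold rank \cite{GS11,GS12b}. The tensor embedding and the use of column selection in Section~\ref{sec:main} are theirs. Reweighted eigenvalues, as in Definition~\ref{def:good}, are known to govern vertex expansion \cite{OZ22,KLT22}.

\paragraph{Independent sets and colorings.}
The papers \cite{BHK25,BHSV25,Hsi25} find large independent sets and partial colorings in almost colorable graphs, assuming that the whole graph expands or has low threshold rank. Bafna, Hsieh and Kothari \cite{BHK25} obtain hardness on expanders by adding edges to the instances of \cite{BK09}. Our reductions start from the same instances.

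\paragraph{Calibration.}
Lemma~\ref{lem:cal} below is the standard analysis of online gradient descent \cite{Zin03}. In the language of \cite{ZAT25}, it solves an expected variational inequality. Forcing a relaxation to account for an unknown solution is also the idea behind list-decodable regression \cite{KKK19,RY20}.

\section{Overview and Techniques}

Fix a consistent $\sigma$ that deletes at most $\delta n$ vertices. The algorithm of \cite{GL22} first computes a large induced subgraph of low threshold rank, and then rounds a Sum-of-Squares relaxation on it. We use neither step.

\paragraph{The good set need not be found.}
An edge can be cut only if one of its endpoints is deleted. We therefore require the squared SDP length of \emph{every} edge $uv$ to be at most $x_u+x_v$, where $x_u$ is the fractional deletion of $u$. Averaging these constraints against any $P$ as in Definition~\ref{def:good} gives $O(\delta n)$, whatever the degrees of the outliers. Hence every feasible SDP solution is close to having rank $r$, and $P$ appears only in the analysis.

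\paragraph{Calibrated solutions.}
Think of a fractional solution $p$ as a forecast of $\sigma$. Suppose that from $p$ we build a linear test $g(p)$, and that we can bound its forecast value $\ip{g(p)}{p}$. If the value of the test at $\sigma$ exceeds the forecast, then a step along $g(p)$ moves $p$ closer to $\sigma$. This can happen only polynomially often, so at some iterate our bound holds for $\sigma$ itself.

For Theorem~\ref{thm:main}, low rank gives $2r-1$ seed vertices and a linear rule that predicts all labels from the labels of the seeds. The test is the squared error of this rule, which is a linear function of the SDP variables. At a calibrated iterate the rule predicts $\sigma$ well, and we try all labelings of the seeds.

\paragraph{Where $\rho$ comes from.}
Picture a small hard region attached to a large easy one through \emph{gates}. Half of the gates are outliers, but we cannot tell which half. We then lose all $2\delta n$ gates and the region behind them. Expansion says that the $\delta n$ genuine gates can carry a region of size at most $\beta\delta n$. The total is $(2+\beta)\delta n$, and Section~\ref{sec:hard} realizes this picture.

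For the matching algorithm, we round a linear program in a neighborhood of a labeling from Theorem~\ref{thm:main}. An arbitrary LP solution could cut only genuine gates, which would double the term $\beta$. A calibrated one cannot: of the vertices that it deletes with probability $1/2$, half really are outliers. The main work is to design a test that handles all fractional values and all alphabets with no loss (Lemma~\ref{lem:score}).

\section{Preliminaries}

\subsection{Spectral Tools}

Let $P$ and $\Pi$ be as in Definition~\ref{def:good}. The eigenvalues of $P$ are at most $1$, so $P\preceq(1-\lambda)I+\lambda\Pi$. Hence for every $f\in\R^W$,
\begin{equation}\label{eq:poincare}
\lambda\|f-\Pi f\|^2\le\ip{f}{(I-P)f}=\frac12\sum_{u,v}P_{uv}(f_u-f_v)^2 .
\end{equation}
We also use the Schur test: if $Q$ is symmetric and nonnegative, and $Qh\le\mu h$ for an entrywise positive vector $h$, then $\|Q\|\le\mu$.

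\begin{theorem}[Column selection, {\cite[Theorem 1.1]{GS12a}}]\label{thm:col}
Given a real matrix $Z$ and integers $s\ge r$, one can deterministically find, in polynomially many operations, at most $s$ columns of $Z$ with the following property. The sum of the squared distances of all columns from their span is at most
\[
\frac{s+1}{s+1-r}\ \min_{\operatorname{rank}Z'\le r}\|Z-Z'\|_F^2 .
\]
\end{theorem}

\subsection{Calibration}

\begin{lemma}\label{lem:cal}
Let $\cK$ be a compact convex subset of a Euclidean space, of diameter at most $R$. Let $g$ be any map from $\cK$ to that space with $\|g\|\le L$, and let $\zeta>0$. Start at any $p^1\in\cK$, and let $p^{j+1}$ be the projection of $p^j+(\zeta/L^2)g(p^j)$ onto $\cK$. Then for every $p^*\in\cK$ there is a $j\le\lceil(RL/\zeta)^2\rceil$ with
\[
\ip{g(p^j)}{p^*}\le\ip{g(p^j)}{p^j}+\zeta .
\]
\end{lemma}

\begin{proof}
Projection does not increase the distance to $p^*$. So if the inequality fails at step $j$, then
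\[
\|p^{j+1}-p^*\|^2<\|p^j-p^*\|^2-2\zeta^2/L^2+\zeta^2/L^2 .
\]
This cannot happen in each of the first $\lceil(RL/\zeta)^2\rceil$ steps.
\end{proof}

The map $g$ need not be continuous, and the iterates do not depend on $p^*$.

\paragraph{Numerical precision.}
In both applications $R$, $L$ and $1/\zeta$ are at most $\poly(n,k)$. The lemma then tolerates a small enough inverse-polynomial error in each step, at the cost of doubling the number of steps. In Section~\ref{sec:main} we compute to such accuracy; the proof gives $34$ where the statement has $36$, which absorbs the errors. In Section~\ref{sec:sharp}, $\cK$ is a polytope, and we project onto it exactly after rounding the point to be projected. We ignore precision from now on.

\section{Strong Unique Games with a Low Threshold Rank Good Set}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $\cK$ be the set of Gram matrices $M$ of vectors $\{\bz_{u,a}\}_{u\in V,a\in[k]}$ that satisfy the following constraints, where $x_u:=1-\sum_a\|\bz_{u,a}\|^2$.
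\begin{align}
\ip{\bz_{u,a}}{\bz_{u,b}}&=0&&\text{for all }u\in V,\ a\ne b,\label{eq:orth}\\
\textstyle\sum_a\|\bz_{u,a}-\bz_{v,\pi_{uv}(a)}\|^2&\le x_u+x_v&&\text{for all }uv\in E,\label{eq:edge}\\
\textstyle\sum_u x_u\le\delta n,\qquad x_u&\ge0&&\text{for all }u\in V.\label{eq:budget}
\end{align}
This set is convex and has diameter at most $2n$. For a partial labeling $\sigma$, let $Y^\sigma\in\{0,1\}^{V\times[k]}$ be the indicator vector of the pairs $(u,\sigma(u))$. If $\sigma$ is consistent and deletes at most $\delta n$ vertices, then $Y^\sigma(Y^\sigma)^\top\in\cK$.

\begin{lemma}[Linear predictor]\label{lem:pred}
Given $M\in\cK$, one can compute in polynomial time a set $T$ of at most $2r-1$ vertices and a matrix $C$ indexed by $V\times[k]$, such that $\|C\|_F\le\poly(n,k)$ and the columns of $C$ outside $T\times[k]$ are zero. If $G$ has an $(r,\lambda)$-good set of size at least $(1-\delta)n$, then
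\[
\ip{(I-C)^\top(I-C)}{M}\le7.5\,\delta n/\lambda .
\]
\end{lemma}

\begin{proof}
Put $\xi=1/(4nk)$, and for this proof let $\bz_{u,a}$ be Gram vectors of $M+\xi I$. The numbers $x_u$ still refer to $M$. These vectors are nonzero, they satisfy \eqref{eq:orth}, and they satisfy \eqref{eq:edge} with $2k\xi=1/(2n)$ added on the right. Following \cite{GS11}, define
\[
\bw_u=\sum_a\bz_{u,a}\otimes\frac{\bz_{u,a}}{\|\bz_{u,a}\|},
\qquad\text{so that}\qquad\|\bw_u\|^2=\sum_a\|\bz_{u,a}\|^2\le1.25 .
\]

{\bf Edges are short}. Fix an edge $uv$, and write $\bz_a=\bz_{u,a}$ and $\bz'_a=\bz_{v,\pi_{uv}(a)}$. Drop the terms with $a\ne b$, then use $y^2/c\ge2y-c$ for $c>0$ and the AM--GM inequality:
\[
\ip{\bw_u}{\bw_v}=\sum_{a,b}\frac{\ip{\bz_a}{\bz'_b}^2}{\|\bz_a\|\|\bz'_b\|}
\ge\sum_a\Bigl(2\ip{\bz_a}{\bz'_a}-\frac{\|\bz_a\|^2+\|\bz'_a\|^2}{2}\Bigr).
\]
It follows that $\|\bw_u-\bw_v\|^2\le2\sum_a\|\bz_a-\bz'_a\|^2\le2\bigl(x_u+x_v+\frac1{2n}\bigr)$.

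{\bf The embedding has nearly low rank}. Let $W$ be the good set, with matrices $P$ and $\Pi$. Since $P$ has unit row sums and $\delta n\ge1$,
\[
\frac12\sum_{u,v\in W}P_{uv}\|\bw_u-\bw_v\|^2\le2\sum_{u\in W}x_u+\frac12\le2.5\,\delta n .
\]
Let $Z$ be the matrix with columns $\bw_u$. Form $Z'$ by zeroing the columns outside $W$ and applying $\Pi$ to the remaining part of each row. Then $Z'$ has rank at most $r$, and \eqref{eq:poincare} applied to each row gives
\[
\|Z-Z'\|_F^2\le2.5\,\delta n/\lambda+1.25\,\delta n\le3.75\,\delta n/\lambda .
\]
Theorem~\ref{thm:col} with $s=2r-1$, which needs only $Z$, finds a set $T$ with
\begin{equation}\label{eq:seeds}
\sum_u\operatorname{dist}\bigl(\bw_u,\operatorname{span}\{\bw_v:v\in T\}\bigr)^2\le7.5\,\delta n/\lambda .
\end{equation}

{\bf The predictor}. Let $Q$ be the orthogonal projection onto the span of the vectors $\bz_{v,b}$ with $v\in T$ and $b\in[k]$. Let row $(u,a)$ of $C$ hold the coefficients of $Q\bz_{u,a}$ in these vectors. Their Gram matrix is at least $\xi I$, so each row of $C$ has squared norm at most $1.25/\xi$.

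The orthogonal projection $(I-Q)\otimes I$ annihilates $\bw_v$ for every $v\in T$. Hence the $u$-th term of \eqref{eq:seeds} is at least $\|((I-Q)\otimes I)\bw_u\|^2$, which equals $\sum_a\|(I-Q)\bz_{u,a}\|^2$ by \eqref{eq:orth}. The sum of these quantities over $u$ is $\ip{(I-C)^\top(I-C)}{M+\xi I}$. Removing $\xi I$ can only decrease it.
\end{proof}

\begin{algo}[ListRecover]\label{alg:list}
If $\cK$ is empty, output the empty list. Otherwise run the iteration of Lemma~\ref{lem:cal} on $\cK$ with $\zeta=1/2$ and $g(M)=(I-C)^\top(I-C)$, where $(T,C)$ comes from Lemma~\ref{lem:pred}. For each iterate and each $\alpha:T\to[k]\cup\{*\}$, do the following.
\begin{enumerate}
\item Compute $\hat Y=CY^\alpha$, extending $\alpha$ by $*$ outside $T$.
\item Give each vertex $u$ a label $\tau_0(u)\in\arg\max_a\hat Y_{u,a}$.
\item Take a maximal matching among the edges violated by $\tau_0$, delete its endpoints, and add the resulting partial labeling $\tau$ to the list.
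\end{enumerate}
\end{algo}

\subsection{Proof of Theorem \ref{thm:main}}

There are $\poly(n,k)$ iterates and at most $(k+1)^{2r-1}$ choices of $\alpha$ for each. Every $\tau$ is consistent because the matching is maximal.

Fix $\sigma$ as in the theorem and apply Lemma~\ref{lem:cal} with $p^*=Y^\sigma(Y^\sigma)^\top$. By Lemma~\ref{lem:pred}, at some iterate
\[
\|Y^\sigma-CY^\sigma\|^2=\ip{g(M)}{p^*}\le7.5\,\delta n/\lambda+1/2\le8\,\delta n/\lambda .
\]
Consider this iterate and $\alpha=\sigma|_T$, so that $\hat Y=CY^\sigma$. Suppose $\sigma(u)=a\in[k]$ and $\tau_0(u)=b\ne a$. Then $\hat Y_{u,b}\ge\hat Y_{u,a}$, so $u$ contributes at least $(1-\hat Y_{u,a})^2+\hat Y_{u,b}^2\ge1/2$ to the squared error. Counting also the vertices that $\sigma$ deletes, the set $B=\{u:\tau_0(u)\ne\sigma(u)\}$ has size at most $17\delta n/\lambda$.

Every violated edge has an endpoint in $B$. So the matching has at most $|B|$ edges, and at most $|B|$ vertices outside $B$ are deleted. Thus $\dis(\sigma,\tau)\le2|B|\le34\,\delta n/\lambda$. \qed

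\section{The Exact Ratio on Expanders}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. An LP solution will assign an interval to each vertex and label, and our test will be a sum of scores of these intervals. We construct the score first.

\subsection{Scoring Intervals}

\begin{lemma}\label{lem:score}
Let $\lambda\in(0,1)$ and $\beta=\beta(\lambda)$. There is an explicit function $\Gamma$ on the closed subintervals of $[0,1]$, with $|\Gamma|\le2/\lambda$, that has the following properties.
\begin{enumerate}
\item[(i)] $\Gamma([A,1])\le-1+(1+\beta)(1-A)$.
\item[(ii)] $\Gamma([A,B])\le(2+\beta)\dfrac{B-A}{2-B}$.
\item[(iii)] Let $P$ be a symmetric nonnegative matrix on a set $S$ with unit row sums. Let $(I_u)_{u\in S}$ be intervals such that $I_u\cap I_v\ne\emptyset$ whenever $P_{uv}>0$. Suppose that $\ip{f}{Pf}\le(1-\lambda)\|f\|^2$ for all $f$ supported on $\{u:I_u\ne\{0\}\}$. Then $\sum_{u\in S}\Gamma(I_u)\ge0$.
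\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $[A,B]$ write $D=B-A$, and let $I_u=[A_u,B_u]$.

{\bf The case $\lambda\ge1/9$}. Here $\beta\le2$. Put $\Gamma([A,B])=\beta D-A$. Then (i) holds with equality, and (ii) follows from $\beta\le(2+\beta)/2$.

For (iii) we use a one-sided form of Tanner's bound \cite{Tan84}. Fix $\theta\in(0,1)$, and let $F_\theta=\{u:A_u>\theta\}$ and $X_\theta=\{u:\theta\in I_u\}$. All $P$-neighbors of $F_\theta$ lie in $F_\theta\cup X_\theta$. Let $t=\min\{1/2,1-\lambda\}$ and $f=\mathbf 1_{F_\theta}+t\mathbf 1_{X_\theta}$. Since $2t\le1$,
\[
2t|F_\theta|\le\sum_{u,v\in F_\theta}P_{uv}+2t\sum_{u\in F_\theta,\,v\in X_\theta}P_{uv}\le\ip{f}{Pf}\le(1-\lambda)\bigl(|F_\theta|+t^2|X_\theta|\bigr).
\]
For either value of $t$, this rearranges to $|F_\theta|\le\beta|X_\theta|$. Integrating over $\theta$ gives $\sum_uA_u\le\beta\sum_u(B_u-A_u)$, which is (iii).

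{\bf The case $\lambda<1/9$}. For $s\in[0,1]$ define
\[
h_+(s)=\frac{(1-s)(3+s)}{3},\qquad h_-(s)=s(2-s).
\]
With $d=1-s$ we have $h_+=d(4-d)/3$ and $h_-=1-d^2$, so
\begin{equation}\label{eq:circle}
1-h_+(s)^2-h_-(s)^2=\frac{d^2(1-d)(2+10d)}{9}\ge0 .
\end{equation}
Give the interval $I=[A,B]$ a radius, a center and a score:
\[
R(I)=\frac{D}{h_+(A)+h_-(B)},\qquad
c(I)=A+R(I)h_+(A)=B-R(I)h_-(B),\qquad
\Gamma(I)=\frac{R(I)^2}{\lambda}-c(I)^2 .
\]
Note that $c(I)\in I$. The denominator of $R(I)$ is at least $1-A+B(2-B)\ge1+D(2-B)$. Hence $R(I)\le1/2$ and, by AM--GM,
\begin{equation}\label{eq:radius}
R(I)^2\le\frac{D}{4(2-B)} .
\end{equation}
Since $2+\beta\ge1/(4\lambda)$, this proves (ii).

For (i), let $B=1$ and $R=R(I)$, so that $c(I)=1-R$. As $1+\beta=(1+3\lambda)/(4\lambda)$, we must show that
\[
(1-\lambda)R^2+2\lambda R\le\frac{1+3\lambda}{4}\,D .
\]
With $R$ and $D$ fixed, both sides are affine in $\lambda$, so it suffices to check $\lambda=0$ and $\lambda=1/9$. The first is \eqref{eq:radius}. The second reads $8R^2+2R\le3D$. Here $R=D/(1+h)$ with $h=D(4-D)/3$, so it follows from $8D\le(1+h)(1+3h)$. This holds on $[0,1]$ because
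\[
3(1+h)(1+3h)-24D=(1-D)(3-5D+7D^2-D^3),
\]
and the last factor is at least $3-5D+6D^2>0$.

For (iii), we claim that any two intersecting intervals $I,J$ satisfy
\begin{equation}\label{eq:pair}
(c(I)-c(J))^2\le R(I)^2+R(J)^2 .
\end{equation}
Assume $c(I)\ge c(J)$. Let $A$ be the left end of $I$ and $B$ the right end of $J$, so that $A\le B$. The map $s\mapsto s-R(J)h_-(s)$ is nondecreasing on $[0,1]$, because $h_-'\le2$ and $R(J)\le1/2$. Thus $c(J)\ge A-R(J)h_-(A)$, and
\[
c(I)-c(J)\le R(I)h_+(A)+R(J)h_-(A).
\]
Cauchy--Schwarz and \eqref{eq:circle} give \eqref{eq:pair}. Finally, the function $f_u=c(I_u)$ vanishes where $I_u=\{0\}$, so
\[
\lambda\sum_uc(I_u)^2\le\ip{f}{(I-P)f}=\frac12\sum_{u,v}P_{uv}(f_u-f_v)^2\le\sum_uR(I_u)^2 .\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Set $\eta=\epsilon/10$, $\lambda'=(1-\eta)\lambda$ and $\Delta=36\delta/\lambda$. Let $\Gamma$ be the score of Lemma~\ref{lem:score} for $\lambda'$, and write $\beta'=\beta(\lambda')$.

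For a partial labeling $\tau$, let $\cK_\tau$ be the following polytope. A point $p$ consists of a probability distribution $p_u$ on $[k]\cup\{*\}$ for each vertex $u$. Writing $x_u=p_u(*)$, we require
\begin{align}
p_u(a)&\le p_v(\pi_{uv}(a))+x_v&&\text{for all }a\in[k]\text{ and both orientations of each }uv\in E,\label{eq:lp1}\\
\textstyle\sum_ux_u&\le\delta n,\label{eq:lp2}\\
\textstyle\sum_{u:\tau(u)\ne*}p_u(\tau(u))&\ge(1-\Delta)n .\label{eq:lp3}
\end{align}
The \emph{rounding} of $p$ gives $u$ the label $a\in[k]$ if $p_u(a)>1/2$, and deletes $u$ if there is no such label. It is consistent. Indeed, if $uv\in E$ and $p_u(a)>1/2$, then \eqref{eq:lp1} leaves less than $1/2$ for the labels of $v$ other than $\pi_{uv}(a)$.

Let $\psi:[0,1]\to[0,1]$ equal $1$ on $[0,1/2]$, equal $0$ on $[1-\eta,1]$, and be linear in between. It is nonincreasing, it has Lipschitz constant $2/(1-2\eta)$, and $\psi(y)\le2(1-y)$. For $p\in\cK_\tau$ define
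\[
I_{u,a}=\bigl[\psi(p_u(a)+x_u),\ \psi(p_u(a))\bigr],\qquad g(p)_{u,a}=\Gamma(I_{u,a}),\qquad g(p)_{u,*}=0 .
\]

\begin{algo}[CalibratedRounding]
For each $\tau$ in the list of Algorithm~\ref{alg:list} such that $\cK_\tau$ is nonempty, run the iteration of Lemma~\ref{lem:cal} on $\cK_\tau$ with this $g$ and $\zeta=\eta$. Round every iterate, and output the rounding that deletes the fewest vertices.
\end{algo}

The hypothesis of the theorem and $\delta\ge1/n$ imply $1/\epsilon,1/\lambda\le n$. So the running time is $(k+1)^{2r}\poly(n,k)$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\sigma$ be the promised labeling and $S$ its set of surviving vertices, with matrices $P$ and $\Pi$. By Theorem~\ref{thm:main}, the list contains a $\tau$ with $\dis(\sigma,\tau)\le\Delta n$. Fix this $\tau$. Then the integral point $p^\sigma$ lies in $\cK_\tau$. We bound the value of the test at $p^\sigma$ from below, and its forecast value from above.

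\begin{claim}\label{cl:truth}
Every $p\in\cK_\tau$ satisfies $\ip{g(p)}{p^\sigma}\ge0$.
\end{claim}

\begin{proof}
Put $I_u=I_{u,\sigma(u)}$ and $y_u=p_u(\sigma(u))$ for $u\in S$. Then $\ip{g(p)}{p^\sigma}=\sum_{u\in S}\Gamma(I_u)$, so we check the hypotheses of Lemma~\ref{lem:score}(iii) for $\lambda'$.

For an edge $uv$ inside $S$, \eqref{eq:lp1} gives $y_u\le y_v+x_v$ and $y_v\le y_u+x_u$. Hence $I_u$ and $I_v$ intersect.

By \eqref{eq:lp3} and the choice of $\tau$, we have $\sum_{u\in S}(1-y_u)\le2\Delta n$. So the set
\[
U=\{u\in S:I_u\ne\{0\}\}=\{u\in S:y_u<1-\eta\}
\]
has size at most $2\Delta n/\eta$. If $f$ is supported on $U$, then flatness and $|S|\ge n/2$ give
\[
\ip{f}{\Pi f}\le\|f\|^2\sum_{u\in U}\Pi_{uu}\le\frac{4K\Delta}{\eta}\|f\|^2\le\eta\|f\|^2 .
\]
The last step uses $144K\delta/\lambda\le\epsilon^2/100$. As $P\preceq(1-\lambda)I+\lambda\Pi$, we get $\ip{f}{Pf}\le(1-\lambda')\|f\|^2$.
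\end{proof}

\begin{claim}\label{cl:forecast}
For every $p\in\cK_\tau$ and $u\in V$,
\[
\sum_{a\in[k]}p_u(a)\Gamma(I_{u,a})\le\frac{2+\beta'}{1-2\eta}\,x_u-\mathbf 1[\text{the rounding deletes }u].
\]
\end{claim}

\begin{proof}
Drop the index $u$, and let $D_a$ be the length of $I_a$.

Suppose first that $p(a)>1/2$ for some $a\in[k]$. Every other label $b$ has $p(b)+x<1/2$, so $I_b=\{1\}$ and $\Gamma(I_b)\le0$ by (i). The right end $B$ of $I_a$ satisfies $p(a)\le(2-B)/2$. So (ii) gives
\[
p(a)\Gamma(I_a)\le\frac{(2+\beta')D_a}{2}\le\frac{(2+\beta')x}{1-2\eta}.
\]

Now suppose that $p(a)\le1/2$ for all $a\in[k]$. Then every $I_a$ has right end $1$, and by (i) the sum is at most $-(1-x)+(1+\beta')\sum_ap(a)D_a$. It remains to show that $\sum_ap(a)D_a\le x/(1-2\eta)$.

If $x\ge1/2$, this follows from $D_a\le1$. If $x<1/2$, we use $(1-2\eta)D_a\le\max\{0,2p(a)+2x-1\}$. Say that $j$ of these maxima are positive. For $j\le1$ their sum is at most $2x$, since $p(a)\le1/2$. For $j\ge2$ it is at most $2(1-x)-j(1-2x)\le2x$. Multiplying each term by $p(a)\le1/2$ finishes the proof.
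\end{proof}

By Lemma~\ref{lem:cal} and Claim~\ref{cl:truth}, some iterate $p$ has $\ip{g(p)}{p}\ge-\eta$. Summing Claim~\ref{cl:forecast} over $u$ and using \eqref{eq:lp2}, its rounding deletes at most
\[
\frac{\rho(\lambda')}{1-2\eta}\,\delta n+\eta
\]
vertices. The function $\lambda\rho(\lambda)$ is increasing, so $\rho(\lambda')\le\rho(\lambda)/(1-\eta)$. Since $\eta\le0.1$ and $\delta n\ge1$, the bound is at most $(1+6\eta)\rho(\lambda)\delta n\le(1+\epsilon)\rho(\lambda)\delta n$. \qed

\section{Proofs of Theorems \ref{thm:hard} and \ref{thm:hard2}}\label{sec:hard}

\subsection{Preliminaries}

\begin{theorem}[Bansal and Khot \cite{BK09}]\label{thm:bk}
Assume the UGC and fix $\eta>0$. Given a graph $H$ on $m$ vertices, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item {\bf YES}: $H$ has disjoint independent sets $V_0,V_1$ with $|V_0|+|V_1|\ge(1-\eta)m$.
\item {\bf NO}: Every independent set of $H$ has at most $\eta m$ vertices.
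\end{itemize}
\end{theorem}

In the YES case we shrink the sets so that $V'=V_0\cup V_1$ has exactly $m':=\lceil(1-\eta)m\rceil$ elements, and we write $\chi(v)=c$ for $v\in V_c$.

Our reductions first build a weighted graph, whose vertices we call \emph{nodes}. The next lemma turns it into a simple graph, using point--line incidence graphs.

\begin{lemma}[Lifting]\label{lem:lift}
Let $w$ be a symmetric matrix on a node set $\cN$, with zero diagonal and entries in $\{0,1/D,\dots,1\}$. Let $q>D$ be prime. In time $\poly(|\cN|,q)$ one can build a simple graph $G$ on $\cN\times\F_q^2$ with the following properties.
\begin{enumerate}
\item[(a)] Suppose the restriction $P$ of $w$ to $\cN'\subseteq\cN$ has unit row sums and bipartite support. Then $G[\cN'\times\F_q^2]$ is regular and bipartite, and its normalized eigenvalues above $q^{-1/2}$ are those of $P$.
\item[(b)] If $J$ is an independent set of $G$ and $w_{xy}>0$, then $J$ has density at most $q^{-1/2}$ in the fiber of $x$ or in the fiber of $y$.
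\end{enumerate}
\end{lemma}

\begin{proof}
Join $(x,a,b)$ to $(y,a',b')$ if $b+b'-aa'$ lies in $\{0,\dots,Dw_{xy}-1\}$ modulo $q$. For $s\in\F_q$, let $M_s$ be the symmetric $0/1$ matrix of the relation $b+b'-aa'=s$. Its row sums are $q$. The entry of $M_s^2$ at $((a,b),(\tilde a,\tilde b))$ is $q$ on the diagonal, $1$ if $a\ne\tilde a$, and $0$ otherwise. Hence $M_s^2\preceq qI+\mathbf 1\mathbf 1^\top$, and $M_s$ has norm at most $\sqrt q$ on $\mathbf 1^\perp$.

In (a), every degree is $qD$, and a bipartition of the nodes lifts. On functions that are constant on fibers, the normalized adjacency matrix acts as $P$. If $f$ sums to zero on each fiber, its quadratic form is at most $q^{-1/2}\sum_{x,y}P_{xy}\|f_x\|\|f_y\|\le q^{-1/2}\|f\|^2$.

In (b), let $\alpha,\alpha'$ be the two densities. There is no $M_0$-edge between the two parts of $J$, so $0\ge q^3\alpha\alpha'-q^{5/2}\sqrt{\alpha\alpha'}$. Thus $\sqrt{\alpha\alpha'}\le q^{-1/2}$.
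\end{proof}

\subsection{The Common Part of the Reductions}

Fix a rational $\lambda_1\in(\lambda,1)$ close to $\lambda$, and then a small $\eta>0$ with $\sqrt\eta\le\lambda_1-\lambda$. Each reduction chooses a rational $\phi\in(0,1]$ and an integer $L=O(m)$ with $\kappa:=m/L\le\eta$. Indices $i,c\in\{0,1\}$ are added modulo $2$. To \emph{join $X$ to $Y$ with strength $s$} is to add weight $s/|Y|$ to every pair in $X\times Y$, so that each node of $X$ receives total weight $s$.

For each $v\in V(H)$ and each $i$, create a class $F_{v,i}$ of $L$ \emph{inner} nodes and a class $Q_{v,i}$ of $m$ \emph{padding} nodes. Add the following weights.
\begin{enumerate}
\item[(E1)] For each edge $uv$ of $H$, join $F_{u,i}$ to $F_{v,i}$ with strength $1/L$.
\item[(E2)] Join $Q_{v,i}$ to $F_{v,i}$ with strength $1$.
\item[(E3)] Join $F_{v,0}$ to $F_{v,1}$ with strength $(1-\kappa)(1-\phi)$.
\end{enumerate}
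There are also two classes $R_0,R_1$ of \emph{root} nodes, of equal size to be chosen later, and classes of \emph{gates}, all of one size. The first index of a gate class is a vertex of $H$.
\begin{enumerate}
\item[(E4)] Join two gate classes with strength $1$ if their first indices are adjacent in $H$ and all their other indices agree.
\end{enumerate}
The inner nodes and the gates form the \emph{core}. Let $N_0$ be its size. There are $2m^2\le\eta N_0$ padding nodes. All weights will have a common denominator $D\le\poly(m)$. The output $G$ is the lift for a prime $q\le\poly(m)$ larger than $D$, $\eta^{-2}$ and $(1-\lambda)^{-2}$.

{\bf Soundness}. Suppose $H$ is a NO instance and $J$ is independent in $G$. Call a node heavy if $J$ has density more than $\eta$ in its fiber. Fix all indices of an inner or gate class except the first. By (E1), (E4) and Lemma~\ref{lem:lift}(b), the first indices whose classes contain a heavy node form an independent set of $H$. So at most an $\eta$ fraction of the core is heavy, and $J$ contains at most a $2\eta$ fraction of the vertices above the core. An induced bipartite subgraph is a union of two independent sets. Therefore
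\begin{equation}\label{eq:sound}
\text{every odd cycle transversal of $G$ has at least $(1-4\eta)N_0q^2$ vertices.}
\end{equation}

{\bf Completeness}. Suppose $H$ is a YES instance. Keep all root nodes, and give $R_i$ the color $i$. For each $v\in V'$, keep $F_{v,i}$ with color $i+\chi(v)$, and keep exactly $m-\deg_{H[V']}(v)$ nodes of $Q_{v,i}$ with the opposite color. The edges (E1)--(E3) between kept nodes are properly colored.

Let $P_1$ be the matrix of the edges (E1) and (E2) on the kept nodes. Its row sums are $\kappa$ at inner nodes and $1$ at padding nodes. The Schur test, with $h=\kappa^{-1/2}$ on padding nodes and $h=1$ elsewhere, gives $\|P_1\|\le\sqrt\kappa\le\lambda_1-\lambda$.

It remains to attach the gates and roots, and to choose which gates to keep. We will obtain a properly colored matrix $P$ with unit row sums, such that $P-P_1$ has only one or two eigenvalues above $1-\lambda_1$. By Weyl's inequality, $P$ then has at most that many above $1-\lambda$, and Lemma~\ref{lem:lift}(a) supplies the set $S$.

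\subsection{Proof of Theorem \ref{thm:hard}}

Let $\beta=\beta(\lambda_1)$, $t=\min\{1/2,1-\lambda_1\}$ and $\phi=\lambda_1/(1-t)$. For either value of $t$ we have $\phi\le1$ and $\phi\beta=(1-\lambda_1)t$. Choose $L$ so that $L/\beta$ is an integer.

For $v\in V(H)$ and $c,i\in\{0,1\}$, create a gate class $X_{v,c,i}$ of $L/\beta$ nodes. Join $F_{v,i+c+1}$ to $X_{v,c,i}$ with strength $(1-\kappa)\phi$. This gives each gate total weight $(1-\kappa)(1-\lambda_1)t$.

Let $\omega_x=1-(1-\kappa)(1-\lambda_1)t$ if $x$ is a gate, and $\omega_x=1$ if $x$ is a root node. Let $\Omega$ be the sum of $\omega$ over $R_0$ and $m'$ gate classes. Whenever $x$ and $y$ are gates or root nodes with different indices $i$, give the pair $xy$ the weight $\omega_x\omega_y/\Omega$.

In the YES case, keep $X_{v,c,i}$ exactly when $v\in V_c$, and give it the color $i$. No edge (E4) survives, since $V_c$ is independent. The class $F_{v,i+c+1}$ has color $i+1$, so the coloring is proper. Each kept inner class meets one kept gate class, and there are $m'$ kept gate classes of each color. Hence all row sums of $P$ equal $1$.

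Write $P-P_1=P_2+P_3$, where $P_3$ holds the weights $\omega_x\omega_y/\Omega$. The matrix $P_3$ has the form $ab^\top+ba^\top$, so it has at most one positive eigenvalue. For $P_2$, use the Schur test with $h=t$ on gates and $h=1$ elsewhere:
\[
(P_2h)_x=\begin{cases}(1-\kappa)(1-\phi+\phi t)=(1-\kappa)(1-\lambda_1)&\text{if $x$ is inner},\\(1-\kappa)(1-\lambda_1)\,t&\text{if $x$ is a gate}.\end{cases}
\]
The other rows of $P_2$ vanish. So $\|P_2\|\le1-\lambda_1$, and $P-P_1$ has at most one eigenvalue above $1-\lambda_1$.

{\bf Counting}. The core has $2mL$ inner nodes and $4mL/\beta$ gates, so half of the gates make up a $1/\rho(\lambda_1)$ fraction of it. In the YES case we therefore discard at most $(1/\rho(\lambda_1)+O(\eta))N_0$ nodes, padding included. Choose the number of root nodes so that the core is a $\min\{1,\rho(\lambda_1)\delta\}-O(\eta)$ fraction of all nodes, with enough slack that the discarded fraction is at most $\delta$. By \eqref{eq:sound}, in the NO case every transversal contains a $\min\{1,\rho(\lambda_1)\delta\}-O(\eta)$ fraction of the vertices. Since $\rho$ is continuous, the theorem follows when $\lambda_1-\lambda$ and $\eta$ are small enough. \qed

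\subsection{Proof of Theorem \ref{thm:hard2}}

Here each gate connects two parts of the hard region, so that it serves both. Take $\lambda_1\le0.21$, and put $\mu=1-\lambda_1$ and $\phi=2\lambda_1(1-\lambda_1)/(1-2\lambda_1)$. Then
\begin{equation}\label{eq:phi}
1-\phi+\frac{\phi}{2\mu}=\mu,\qquad\frac{\phi}{\mu}\le\mu,\qquad2+\frac1\phi=\rho_2(\lambda_1).
\end{equation}
Choose $L$ so that $N=\phi(L-m)/m'$ is an integer. Thus $m'N/L=(1-\kappa)\phi$.

For every ordered pair $(u,v)\in V(H)^2$ and $c,i\in\{0,1\}$, create a gate class $X_{u,v,c,i}$ of $N$ nodes. Join it to each of $F_{u,i}$ and $F_{v,i+c}$ with strength $1/2$. Join $R_0$ to $R_1$ with strength $1$, and give the root nodes no other edges.

In the YES case, keep $X_{u,v,c,i}$ exactly when $u,v\in V'$ and $c=\chi(u)+\chi(v)$. Its two inner classes then have the same color, and we give it the opposite one. No edge (E4) survives, since its two first indices would be adjacent and have the same value of $\chi$. Each kept inner node receives weight $2m'\cdot N/(2L)=(1-\kappa)\phi$ from the kept gates, so all row sums equal $1$.

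Consider a vector on the kept nodes, with part $f$ on the inner nodes and part $g$ on the gates. Assume that $f$ sums to zero. Then $f=f_1+f_0$, where $f_1$ is a multiple of the $\pm1$ coloring and $f_0$ sums to zero on each color. The vector $f_1$ is an eigenvector of the matrix of (E3) with a nonpositive eigenvalue. So these edges contribute at most $(1-\phi)\|f_0\|^2$ to the quadratic form of $P-P_1$.

Let $B$ be the block of $P$ from inner nodes to gates. For each pair $(u,v)\in V'\times V'$ and each color, there is one kept gate class. On it, $Bf$ is the average of the means of $f$ on the two inner classes of $u$ and $v$ with that color. When we expand the squares and sum over all pairs, the cross terms involving $f_0$ vanish. This gives
\[
\|Bf\|^2\le\frac{m'N}{L}\Bigl(\|f_1\|^2+\frac12\|f_0\|^2\Bigr)\le\phi\|f_1\|^2+\frac\phi2\|f_0\|^2 .
\]
The gate edges contribute $2\ip{Bf}{g}\le\mu\|g\|^2+\|Bf\|^2/\mu$. By \eqref{eq:phi}, the two contributions together are at most $\mu(\|f\|^2+\|g\|^2)$. The root edges contribute at most $0$ if the vector also sums to zero on the root nodes. So $P-P_1$ has at most two eigenvalues above $\mu$, and at most one if there are no root nodes.

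The core has $2mL$ inner nodes and $4m^2N=(4\pm O(\eta))\phi mL$ gates, and we keep $2m'^2N$ gates. By \eqref{eq:phi}, we discard at most $(1/\rho_2(\lambda_1)+O(\eta))N_0$ nodes. Now choose the number of root nodes as in the previous proof. If $\delta>1/\rho_2(\lambda)$, none are needed. \qed

\appendix
\section{Odd Cycle Transversal and Balanced Separator}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:oct}]
Apply Theorem~\ref{thm:main} with $k=2$ and a disequality constraint on every edge. Output the smallest deleted set in the list. If $V$ is good, first test whether $G$ is bipartite, and otherwise try every $\delta\in\{1/n,2/n,\dots,1\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
Use $k=2$ and an equality constraint on every edge. A consistent partial labeling is then a pair of disjoint sets with no edge between them. Apply Theorem~\ref{thm:main} to the labeling $\sigma$ given by $(A,B)$. Some pair $(A',B')$ in the list has $\dis$ at most $36\delta n/\lambda$ from $\sigma$, and so satisfies both size conditions. These conditions can be checked for every pair in the list.
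\end{proof}

\end{document}
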